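\documentclass[12pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb}
\def\C{\mathbb{C}}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\col{\mathrm{collar}}
\def\id{\mathrm{id}}
\def\res{\mathrm{res}}
\def\tr{\mathrm{tr}}
\def\proof{\noindent\textbf{Proof:}\quad}
\def\pfill{\par\vskip3mm plus1mm minus1mm\noindent}
\def\qed{\hfill$\Box$}
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Theorem}[Lemma]{Theorem}
\newtheorem{Corollary}[Lemma]{Corollary}
\newtheorem{Definition}[Lemma]{Definition}
\begin{document}
\title{About Cones and the Eta--Invariants of Berger Spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\begin{center}
 \textbf{Abstract}
 \\[11pt]
 \parbox{412pt}{\quad\ \
  A short proof is given of Weingart's formula for the integral of a
  multiplicative sequence of Pontryagin forms over a ball bounded by a
  Berger sphere. Cutting off the connection form of the K\"ahler cone over
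  the sphere produces a connection with the same Pontryagin forms as a sum
  of equal line bundles. The formula follows from Stokes' Theorem for all
  Berger metrics at once.}
 \\[11pt]
\end{center}

\section{Introduction}
 The index theorem of Atiyah, Patodi and Singer \cite{aps} determines the
 $\eta$--invariant of a boundary, up to an integer, from the integral of a
 characteristic form over the interior. The metric in this integral has to
 be a product near the boundary, and so its curvature is rarely known
 explicitly, even if the boundary is very symmetric.

 The Berger spheres are a classical test case. Their Dirac spectrum was found
 by Hitchin \cite{hit} in dimension $3$ and by B\"ar \cite{b} in all odd
 dimensions, and Habel \cite{hab} used it to conjecture a formula for the
 $\eta$--invariant. Bechtluft--Sachs \cite{bes} gave a procedure for manifolds
 with a free circle action and carried it out for the Berger spheres up to
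 dimension $11$. Savale \cite{s1}, \cite{s2} calculated the transgression of
 the $\widehat A$--form under rescaling the fibers of a circle bundle over a
 K\"ahler manifold. The closed formula for all multiplicative sequences on
 all Berger spheres is due to Weingart \cite{w}; for its relation to Habel's
 conjecture see Dowker \cite{dow}. This article gives a simpler proof of
 Weingart's formula.

 \pfill
 Fixing a unitary basis we identify a hermitean vector space of dimension
 $n\geq1$ with $\C^n$. It carries the complex orientation and the scalar
 product $g(X,Y):=\mathrm{Re}\,X^*Y$, where $*$ is the conjugate transpose.
 Let $B^{2n}$ be the closed unit ball and $\gamma_x(X):=g(ix,X)$ the contact
 form on its boundary $S^{2n-1}$. The Berger metrics of parameter $\rho>-1$
 are the constant positive multiples of
 $$
  g^\rho\;\;:=\;\;g\;+\;\rho\,\gamma\otimes\gamma .
 $$

 \begin{Theorem}[Weingart's Formula {\cite[Theorem 1.1]{w}}]
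 \hfill\label{main}\break
  Let $F(z)=1+O(z^2)$ be an even formal power series and $\phi$ the inverse
  of $\frac z{F(z)}$ under composition. Let $\nabla^{\col,\rho}$ be the
  Levi--Civita connection of any smooth metric on $B^{2n}$ which, on a collar
  of the boundary, is the product of an interval with a Berger metric of
  parameter $\rho>-1$. Then the multiplicative sequence of Pontryagin forms
  of $F$ satisfies
  $$
   \int_{B^{2n}}F(\,TB^{2n},\,\nabla^{\col,\rho}\,)
   \;\;=\;\;
   \rho^n\,\res_{z=0}\left[\,\frac{F(z)^n}{z^{n+1}}\,dz\,\right]
   \;\;=\;\;
   \rho^n\,\res_{z=0}\left[\,\frac{(\log\phi)'(z)}{z^n}\,dz\,\right].
  $$
 \end{Theorem}

 \pfill
 The proof in \cite{w} compares the collar metric with a geodesic ball in
 $\C P^n$. The resulting boundary term is found by solving a non--linear
 system of differential equations for forms on a hypersurface and by
 verifying an integrability condition called permeability. This settles
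 $-1<\rho<0$, and the other parameters are reached by analytic continuation.

 We keep the idea of a comparison, but compare with a cone, for which the
 boundary term is zero. Section \ref{cone} shows that the K\"ahler cone over
 a Berger sphere has Levi--Civita connection $d+\rho A$ on
 $\C^n\setminus\{0\}$, where $A$ is independent of $\rho$ and $A\wedge A=0$.
 Section \ref{umb} proves the vanishing of the boundary term. In Section
 \ref{val} we remove the singularity at the tip by replacing the constant
 $\rho$ with a radial cut--off function $\chi$. The central observation of
 this article is the pointwise identity
 $$
  F(\,TB^{2n},\,d+\chi A\,)
  \;\;=\;\;
  F\Big(\,\frac{d(\chi\gamma)}{2\pi}\,\Big)^n ,
 $$
 which accounts for both $F^n$ and $\rho^n$ in Theorem \ref{main}. The only
 outside tools are the Gau\ss\ formula, the Bianchi identities, Stokes'
 Theorem and substitution in a residue.

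 Several ingredients are known. That a suitably scaled Berger sphere has a
 K\"ahler cone is a standard fact of Sasakian geometry \cite{bg}, and cones
 over circle bundles have been used to calculate secondary CR--invariants
 \cite{mat}. The vanishing of the boundary term for umbilic boundaries is a
 version of the conformal invariance of Pontryagin forms due to Chern and
 Simons \cite{cs}, compare \cite{av}, \cite{dai} and \cite{mor}; we include
 its proof. Atiyah and LeBrun \cite{al} round off a cone in order to find the
 defect of a characteristic number for edge--cone metrics in dimension $4$.

 \pfill
 For a metric which is a product near the boundary the index formulas of
 \cite{aps} read $\mathrm{index}=\int\widehat A-\frac12(\dim\ker D+\eta_D)$
 for the Dirac operator $D$ of the boundary and, in dimensions divisible
 by $4$, $\mathrm{sign}=\int L-\eta_{\mathrm{sign}}$. Here
 $\widehat A(z)=\frac{z/2}{\sinh(z/2)}$ and $L(z)=\frac z{\tanh z}$. As the
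 ball has signature zero, Theorem \ref{main} gives back the
 $\eta$--invariants obtained in \cite{w}:

 \begin{Corollary}[Dirac and Signature Eta Invariants]
 \hfill\break
  For even $n$ and all $\rho>-1$ the $\eta$--invariants of
  $(S^{2n-1},g^\rho)$ satisfy
  $$
   \eta_D\;\equiv\;
   2\rho^n\,\res_{z=0}\left[\frac{dz}{z\,(2\sinh\frac z2)^n}\right]
   \;\;\mathrm{mod}\;\Z,
   \qquad
   \eta_{\mathrm{sign}}\;=\;
   \rho^n\,\res_{z=0}\left[\frac{dz}{z\,\tanh^nz}\right].
  $$
 \end{Corollary}

\section{Geometry of the Cone over a Berger Sphere}\label{cone}
 The cone is best described in the standard trivialization of the tangent
 bundle of $\C^n\setminus\{0\}$, in which a matrix valued $1$--form $\Gamma$
 defines a connection $d+\Gamma$ of curvature $d\Gamma+\Gamma\wedge\Gamma$.
 Writing $x$ for the position vector and $r:=|x|$ we set
 $$
  P\;:=\;\frac{x\,x^*}{r^2},
  \qquad
  \alpha\;:=\;\frac{x^*dx}{r^2}\;=\;\frac{dr}r+i\gamma,
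  \qquad
  Q\;:=\;(dP)\,P,
  \qquad
  A\;:=\;\alpha\,\id+Q .
 $$
 Thus $P$ is the orthogonal projection onto $\C x$, and
 $\gamma:=\mathrm{Im}\,\alpha$ extends the contact form of $S^{2n-1}$.
 Differentiating $P^2=P$ and then multiplying from the left by $P$ we find
 \begin{equation}\label{proj}
  dP\;=\;Q+Q^*,
  \qquad\qquad
  P\,Q\;=\;0 .
 \end{equation}
 So $Q=QP$ maps $\C x$ to its orthogonal complement and kills this
 complement. In particular $Q\wedge Q=0$. Since the scalar form $\alpha$
 anticommutes with itself and with $Q$, we get
 \begin{equation}\label{nil}
  A\wedge A\;\;=\;\;0 .
 \end{equation}

 \begin{Lemma}[Levi--Civita Connection of the Cone]
 \hfill\label{lc}\break
  For $\rho>-1$ let $H:=r^{2\rho}(\id+\rho P)$. The Riemannian metric
  $h(X,Y):=\mathrm{Re}\,X^*HY$ on $\C^n\setminus\{0\}$ has Levi--Civita
  connection $\nabla=d+\rho A$ and induces $g^\rho$ on $S^{2n-1}$. The outward
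  unit normal $N$ of $S^{2n-1}$ satisfies $\nabla_XN=\sqrt{1+\rho}\,X$ for all
  $X\in TS^{2n-1}$.
 \end{Lemma}

 \proof
 The hermitean matrix $H$ is positive definite because $\rho>-1$. We have
 $PY=\alpha(Y)\,x$, and differentiating $Px=x$ gives
 $(dP)_X\,x=X-\alpha(X)\,x$. Hence
 \begin{equation}\label{sym}
  A_XY\;\;=\;\;\alpha(X)\,Y\;+\;\alpha(Y)\,X\;-\;\alpha(X)\,\alpha(Y)\,x
 \end{equation}
 is symmetric in $X$ and $Y$, so that $\nabla$ is torsion free. It is metric
 as well, since (\ref{proj}) implies $HA=\alpha H+r^{2\rho}Q$ and therefore
 $$
  dH
  \;\;=\;\;\rho\,(\alpha+\overline\alpha)\,H\;+\;\rho\,r^{2\rho}\,(Q+Q^*)
  \;\;=\;\;H\,(\rho A)\;+\;(\rho A)^*H .
 $$
 Vectors tangent to $S^{2n-1}$ satisfy $x^*X=i\gamma(X)$, so for them
 $h(X,Y)=g(X,Y)+\rho\,\gamma(X)\gamma(Y)$ and $h(x,X)=0$. Moreover
 $h(x,x)=1+\rho$ on $S^{2n-1}$, whence $N=x/\sqrt{1+\rho}$. Finally
 $\alpha(x)=1$ and (\ref{sym}) give $A_Xx=X$, that is
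 $\nabla_Xx=(1+\rho)X$.
 \qed

\section{Multiplicative Sequences and Umbilic Boundaries}\label{umb}
 In this section we show that a cylindrical and a conical collar lead to the
 same integral. Write $\log F(z)=\sum_{k>0}f_kz^{2k}$. For a connection
 $\nabla$, not necessarily metric, with curvature $R$ on a real vector
 bundle $V$ the multiplicative sequence of $F$ is by definition the form
 \begin{equation}\label{def}
  F(\,V,\,\nabla\,)
  \;\;:=\;\;
  \exp\Big(\;\frac12\,\sum_{k>0}\frac{f_k}{(2\pi i)^{2k}}\;
  \tr_\R\,R^{2k}\;\Big).
 \end{equation}
 It is closed by the Bianchi identity $d^\nabla R=0$, and it is unchanged if
 $\nabla$ is conjugated by an automorphism of $V$. Along a path of
 connections $\nabla^t$ with derivative $\dot\nabla$ the curvature varies by
 $\frac d{dt}R^t=d^{\nabla^t}\dot\nabla$. Together with the Bianchi identity
 this gives the usual variation formula
 \begin{equation}\label{var}
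  \frac d{dt}\,F(\,V,\,\nabla^t\,)
  \;\;=\;\;
  d\,\Big(\;F(\,V,\,\nabla^t\,)\wedge\sum_{k>0}\frac{k\,f_k}{(2\pi i)^{2k}}\;
  \tr_\R\big(\,\dot\nabla\wedge(R^t)^{2k-1}\,\big)\;\Big).
 \end{equation}

 \begin{Definition}[Umbilic Connections]
 \hfill\break
  Let $W$ be a compact oriented manifold and $g^M$ a Riemannian metric on its
  boundary $M$. A connection $\nabla$ on $TW$ is called umbilic for $g^M$ if
  near $M$ it is the Levi--Civita connection of a metric which induces $g^M$
  and whose outward unit normal $N$ satisfies $\nabla_XN=\lambda X$ for all
  $X\in TM$ and some function $\lambda$ on $M$.
 \end{Definition}

 \noindent
 Let $\nabla^M$ be the Levi--Civita connection of $g^M$. By the Gau\ss\
 formula an umbilic connection is given on $TW|_M=TM\oplus\R N$ by
 \begin{equation}\label{gauss}
  \nabla_XY\;=\;\nabla^M_XY\;-\;\lambda\,g^M(X,Y)\,N,
  \qquad\quad
  \nabla_XN\;=\;\lambda\,X
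 \end{equation}
 for vector fields $X,\,Y$ on $M$.

 \begin{Lemma}[Vanishing of the Boundary Term]
 \hfill\label{same}\break
  The integral $\int_WF(TW,\nabla)$ has the same value for all connections
  $\nabla$ umbilic for $g^M$.
 \end{Lemma}

 \proof
 Let $\nabla^0,\,\nabla^1$ be two such connections, with normals $N_0,\,N_1$
 and functions $\lambda_0,\,\lambda_1$. We first match the normals. Let $u$
 be the automorphism of $TW|_M$ which is the identity on $TM$ and sends $N_0$
 to $N_1$. As both normals point outward, $(1-s)\,\id+s\,u$ is invertible for
 $0\leq s\leq1$. Letting $s$ drop to zero across a collar extends $u$ to an
 automorphism of $TW$. After replacing $\nabla^0$ by $u\nabla^0u^{-1}$, both
 connections satisfy (\ref{gauss}) with the same $N$, and this is all we
 will use.

 The connection $\nabla^t:=(1-t)\nabla^0+t\nabla^1$ then satisfies
 (\ref{gauss}) with $\lambda=(1-t)\lambda_0+t\lambda_1$. We pull all forms
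 back to $M$ and regard the inclusion $\theta:TM\longrightarrow TM\oplus\R N$
 as a vector valued $1$--form. By (\ref{gauss}) we have
 $d^{\nabla^t}\theta=0$, and differentiating again gives the first Bianchi
 identity $R^t\wedge\theta=0$. Also by (\ref{gauss}), $\nabla^t$ preserves
 the extension of $g^M$ for which $N$ is a unit normal. In a local
 orthonormal frame $R^t$ is thus skew symmetric, and so
 $\theta^\top\wedge R^t=0$ as well. Since
 $\dot\nabla=(\lambda_1-\lambda_0)(\theta N^\top-N\theta^\top)$ we obtain
 for all $m\geq1$
 $$
  \tr_\R\big(\,\dot\nabla\wedge(R^t)^m\,\big)
  \;\;=\;\;
  (\lambda_1-\lambda_0)\,
  \big(\,N^\top(R^t)^m\wedge\theta\;-\;\theta^\top\wedge(R^t)^mN\,\big)
  \;\;=\;\;0
 $$
 on $M$. Now (\ref{var}) and Stokes' Theorem give
 $\frac d{dt}\int_WF(TW,\nabla^t)=0$.
 \qed

\section{Values of Multiplicative Sequences on the Ball}\label{val}
 Lemma \ref{same} leaves us free to extend the connection of the cone over
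 its tip in any way we like. Choose a smooth real function $\chi=\chi(r)$
 equal to $0$ near $r=0$ and to $\rho$ near $r=1$. Then $\chi A$ and
 $\chi\gamma$ are smooth on all of $B^{2n}$, and by Lemma \ref{lc} the
 connection $d+\chi A$ on $TB^{2n}$ is umbilic for $g^\rho$. Its Pontryagin
 forms depend only on the scalar summand $\alpha\,\id$ of $A$:

 \begin{Lemma}[Pontryagin Forms of the Cut--Off Cone]
 \hfill\label{key}\break
  With the real $2$--form $\Omega:=d(\chi\gamma)$ we have
  $F(\,TB^{2n},\,d+\chi A\,)=F(\frac\Omega{2\pi})^n$ on $B^{2n}$.
 \end{Lemma}

 \proof
 Near the origin both sides equal $1$. Elsewhere (\ref{nil}) and
 $d\chi\wedge dr=0$ show that the curvature is
 $$
  R\;=\;d(\chi A)\;=\;i\,\Omega\,\id\;+\;K,
  \qquad\quad
  K\;:=\;d(\chi Q)\;=\;d\chi\wedge Q\;-\;\chi\,dP\wedge dP .
 $$
 With respect to $\C^n=\C x\oplus(\C x)^\perp$ the matrix $Q$ is strictly
 block triangular and $dP$ is off--diagonal by (\ref{proj}). Hence $K$ is
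 block triangular with diagonal part $-\chi\,dP\wedge dP$, and
 $$
  \tr_\C\,K^j\;\;=\;\;(-\chi)^j\;\tr_\C\,(dP)^{2j}\;\;=\;\;0
  \qquad\textrm{for all }j\geq1 .
 $$
 The last trace vanishes because moving one factor $dP$ cyclically past the
 other $2j-1$ changes its sign. The binomial formula now gives
 $\tr_\C R^{2k}=n\,(i\Omega)^{2k}$. This form is real and
 $\tr_\R=2\,\mathrm{Re}\,\tr_\C$, so (\ref{def}) becomes
 $\exp\big(\,n\sum_{k>0}f_k(\frac\Omega{2\pi})^{2k}\,\big)
 =F(\frac\Omega{2\pi})^n$.
 \qed

 \pfill
 \textbf{Proof of Theorem \ref{main}:}\quad
 Multiplying the collar metric by a constant does not change
 $\nabla^{\col,\rho}$, so this connection is umbilic for $g^\rho$, with
 $\lambda=0$. Lemmas \ref{same} and \ref{key} give
 $$
  \int_{B^{2n}}F(\,TB^{2n},\,\nabla^{\col,\rho}\,)
  \;\;=\;\;
  \int_{B^{2n}}F\Big(\frac\Omega{2\pi}\Big)^n
  \;\;=\;\;
  \res_{z=0}\left[\,\frac{F(z)^n}{z^{n+1}}\,dz\,\right]\;
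  \int_{B^{2n}}\Big(\frac\Omega{2\pi}\Big)^n .
 $$
 On $S^{2n-1}$ the form $\chi\gamma$ agrees with $\rho\,\mathrm{Im}(x^*dx)$,
 whose differential is $2\rho\,\omega$ for the standard K\"ahler form
 $\omega$ of $\C^n$. Applying Stokes' Theorem twice we find
 $$
  \int_{B^{2n}}\Omega^n
  \;\;=\;\;\rho^n\int_{S^{2n-1}}\gamma\wedge(d\gamma)^{n-1}
  \;\;=\;\;(2\rho)^n\int_{B^{2n}}\omega^n
  \;\;=\;\;(2\pi\rho)^n ,
 $$
 which proves the first equality. For the second we substitute $z=\phi(w)$
 in the residue, as in \cite{w}. Since $F(\phi(w))=\phi(w)/w$, this turns
 $F(z)^nz^{-n-1}dz$ into $w^{-n}\,\frac{\phi'(w)}{\phi(w)}\,dw$.
 \qed

\end{document}
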